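\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\prob}[3]{\begin{description}\itemsep0pt
\item[\it Name] #1 \item[\it Instance] #2 \item[\it Output] #3\end{description}}

\title{Counting reduces to observables with constant-size gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, \v{S}tefankovi\v{c} and Vigoda proved that local observables of Gibbs distributions are $\BIS$-hard to approximate on bounded-degree bipartite graphs. Their results cover all non-trivial vertex-edge observables of antiferromagnetic 2-spin systems in the non-uniqueness region, and the susceptibility of the low-temperature ferromagnetic Potts model. We give a short, elementary proof of these results in full.

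We attach to the input graph, one at a time, at most four fixed gadgets, and recover a marginal probability from the resulting values of the observable by an explicit formula. Self-reducibility then gives the partition function, with the same parameters and the same degree bound. The reduction uses no phase gadgets, no integration, and no gadgets that depend on the accuracy. It is valid on both sides of the phase transition.
\end{abstract}

\section{Introduction}

Suppose that an algorithm estimates the average size of an independent set in any given graph. Can it be used to count the independent sets? The algorithm reports only the sum of the occupation probabilities of the vertices, whereas the classical reduction of Jerrum, Valiant and Vazirani~\cite{JVV} needs these probabilities individually. In this paper we show that a single probability can be extracted from at most four such sums.

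For graphs of maximum degree $5$, independent sets can be counted approximately in polynomial time~\cite{Weitz}, while for maximum degree $6$ this is NP-hard~\cite{Sly}. Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{averages} showed that approximating the average size is NP-hard for maximum degree $6$ as well. On bipartite graphs the benchmark for hardness is $\BIS$, the problem of counting the independent sets of an arbitrary bipartite graph, which is conjectured to have no fully polynomial randomized approximation scheme ($\fpras$)~\cite{DGGJ}. The same authors settled the bipartite case in~\cite{GSV}. We write $\Bc_\Delta$ for the class of simple bipartite graphs whose degrees are at most $\Delta$.

\begin{theorem}[\cite{GSV}]\label{thm:IS}
For every $\Delta\geq 6$, an $\fpras$ for the average independent-set size on $\Bc_\Delta$ yields an $\fpras$ for $\BIS$.
\end{theorem}

This is a special case of one of the two general theorems of~\cite{GSV}. We state both below, and we reprove both by one argument.

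\subsection{Ferromagnetic Potts Model}

Let $q\geq 2$ be an integer and $\beta>1$. For a graph $G$, the Potts model gives $\sigma:V(G)\to[q]$ the weight $\beta^{m_G(\sigma)}$, where $m_G(\sigma)$ counts the monochromatic edges. The partition function $Z_G$ is the total weight, and the Gibbs distribution $\mu_G$ is proportional to the weights. We write $\Eb_G$ for expectation under $\mu_G$. Following~\cite{GSV}, we call $\Sc(G)=\Eb_G[m_G]$ the \emph{susceptibility}. For $q,\Delta\geq3$, let $\beta_c(q,\Delta)=\frac{q-2}{(q-1)^{1-2/\Delta}-1}$.

\begin{theorem}[\cite{GSV}]\label{thm:Potts}
For all $q,\Delta\geq 3$ and $\beta>\beta_c(q,\Delta)$, an $\fpras$ for the susceptibility on $\Bc_\Delta$ yields an $\fpras$ for $\BIS$.
\end{theorem}

\subsection{General 2-spin systems}

A 2-spin system with parameters $\beta,\gamma\geq0$ and $\lambda>0$ gives $\sigma:V(G)\to\{0,1\}$ the weight $\lambda^{|\sigma|}\beta^{m_0(\sigma)}\gamma^{m_1(\sigma)}$, with $0^0=1$. Here $|\sigma|$ counts the vertices with spin $1$, and $m_s(\sigma)$ counts the edges with spin $s$ at both ends. We define $Z_G,\mu_G,\Eb_G$ as before. The system is \emph{antiferromagnetic} if $\beta\gamma<1$ and $(\beta,\gamma)\neq(0,0)$.

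\begin{definition}\label{def:obs}
For reals $a,b,c$, the \emph{$(a,b,c)$ vertex-edge observable} is
\[\Oc(G)=\Eb_G[o_G],\qquad\text{where } o_G(\sigma)=a|\sigma|+b\,m_0(\sigma)+c\,m_1(\sigma).\]
It is \emph{trivial on bipartite graphs} if $a=b\beta=c\gamma=0$, or if $\beta=\gamma$ and $\lambda=1$. Otherwise it is \emph{non-trivial}.
\end{definition}

This is the definition in~\cite{GSV}: the first alternative combines cases (i)--(iii) listed there, and the second includes case (iv).

For $\Delta\geq3$, the \emph{non-uniqueness region} $\Nc_\Delta$ consists of the antiferromagnetic triples $(\beta,\gamma,\lambda)$ for which the map $x\mapsto\frac1\lambda\big(\frac{\beta x+1}{x+\gamma}\big)^{\Delta-1}$ has derivative of absolute value greater than $1$ at its positive fixpoint.

\begin{theorem}[\cite{GSV}]\label{thm:2spin}
For all $\Delta\geq3$ and $(\beta,\gamma,\lambda)\in\Nc_\Delta$, an $\fpras$ for any non-trivial vertex-edge observable on $\Bc_\Delta$ yields an $\fpras$ for $\BIS$.
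\end{theorem}

Theorem~\ref{thm:IS} is the case $(\beta,\gamma,\lambda)=(1,0,1)$, $(a,b,c)=(1,0,0)$. Indeed, for $\Delta=6$ the fixpoint satisfies $x<4$, and the derivative there is $-5/(x+1)$.

What we prove is a stronger statement, in which phase transitions play no part. An \emph{additive scheme} for a quantity takes an $n$-vertex instance and $\delta>0$, runs in time $\mathrm{poly}(n,1/\delta)$, and outputs the quantity to within $\pm\delta$ with probability at least $3/4$. Our observables have absolute value $O(n)$ on $\Bc_\Delta$, so an $\fpras$ for one of them gives an additive scheme.

\begin{theorem}\label{thm:reduction}
Let $\Delta\geq3$, and consider either
\begin{enumerate}\itemsep0pt
\item[(a)] the susceptibility of the Potts model with any $q\geq2$ and $\beta>1$, or
\item[(b)] a non-trivial vertex-edge observable of any antiferromagnetic 2-spin system.
\end{enumerate}
If the observable has an additive scheme on $\Bc_\Delta$, then the partition function of the same model has an $\fpras$ on $\Bc_\Delta$.
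\end{theorem}

Even a polynomial-time algorithm with additive error $n^{1-\xi}$, for a fixed $\xi>0$, is enough. Running it on $k=\lceil(n/\delta)^{1/\xi}\rceil$ disjoint copies of the input and dividing by $k$ gives an additive scheme.

We use the usual conventions. The parameters are fixed constants and, as in~\cite{CAI}, real constants are taken to be efficiently approximable. Constants in $O(\cdot)$ may depend on the parameters. By taking medians of repeated runs, we may assume that all of our polynomially many calls to a randomized scheme succeed.

\subsection{Earlier techniques and outline}

The proof in~\cite{GSV} replaces each vertex of a cubic graph by a large random phase gadget and simulates a model with a tunable parameter. It estimates an observable of that model and integrates over the parameter. The estimate is obtained by subtracting the readings given by two gadgets with nearly equal effective fields but different observable gaps. Producing such pairs to arbitrary precision takes a dense family of gadgets, a contraction argument, and Cauchy's equation for a limiting function. Our point is that the fields need not be matched, because the unwanted terms can be removed by a linear projection.

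Several ingredients come from earlier work. The gadgets, their fields and gaps, and the operations that combine them are from~\cite{averages,GSV}. So is the idea of refuting a degenerate case by a functional equation; in our argument the unknown function is just $c_{-1}/x+c_0+c_1x$. Attaching gadgets and interpolating a rational function was used to prove \#P-hardness of computing averages \emph{exactly} by Sinclair and Srivastava~\cite{SS}; see also Schulman, Sinclair and Srivastava~\cite{SSS}. Our formula can be seen as a numerically stable interpolation with a constant number of points. The passage from marginals to counting is the self-reduction of~\cite{JVV}. The only results that we use without proof are the $\BIS$-hardness theorems for \emph{partition functions} in~\cite{PottsBIS,CAI}, which are also the starting point of~\cite{GSV}.

Section~\ref{sec:Potts} treats the Potts model and contains the recovery formula. Section~\ref{sec:2spin} treats 2-spin systems. The existence of the gadgets is proved for both models in Appendix~\ref{sec:gadgets}.

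\section{Hardness of the Potts susceptibility}\label{sec:Potts}

Fix $q\geq2$, $\beta>1$ and $\Delta\geq3$. The reduction passes through the following problem.

\prob{$\mathsf{Agreement}$.}
{A graph $H\in\Bc_\Delta$ and non-adjacent vertices $u,v$ of degree at most $\Delta-1$, on opposite sides of a bipartition of $H$.}
{The probability $\mu_H(\sigma_u=\sigma_v)$.}

\begin{lemma}\label{lem:keyPotts}
If the susceptibility has an additive scheme on $\Bc_\Delta$, then so does $\mathsf{Agreement}$.
\end{lemma}

We first deduce the theorems from this lemma.

\begin{proof}[Proof of Theorems~\ref{thm:reduction}(a) and~\ref{thm:Potts}, assuming Lemma~\ref{lem:keyPotts}]
Let $G\in\Bc_\Delta$ have $n$ vertices and $m$ edges, and let $\epsilon\in(0,1)$. Start from the edgeless graph, whose partition function is $q^n$, and insert the edges of $G$ one at a time. When $uv$ is inserted into the current graph $H$, the triple $(H,u,v)$ is an instance of $\mathsf{Agreement}$, and
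\[Z_{H+uv}/Z_H=1+(\beta-1)\,\mu_H(\sigma_u=\sigma_v)\geq1.\]
So we can estimate each of the $m$ ratios within a factor $1\pm\epsilon/(4m)$. Their product gives $Z_G$ within a factor $1\pm\epsilon$, which proves Theorem~\ref{thm:reduction}(a).

For $q,\Delta\geq3$ and $\beta>\beta_c(q,\Delta)$, Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang~\cite{PottsBIS} give an approximation-preserving reduction from $\BIS$ to the Potts partition function on $\Bc_\Delta$. Theorem~\ref{thm:Potts} follows.
\end{proof}

\subsection{Proof overview and the recovery formula}\label{sec:overview}

We want the probability $p$ of an event in $H$. A gadget attached to $H$ multiplies the weight of the event by a known factor $R$. Its own expected contribution to the observable is a known number $A$ off the event, and $A+O$ on it. We will see that the observable of the combined graph is $A+y$, where
\begin{equation}\label{eq:probe}
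(1-p+pR)\,y=U+VR+pRO.
\end{equation}
The numbers $U,V$ are unknown, but they do not depend on the gadget. We therefore use several gadgets and project away all affine functions of $R$. The following condition ensures that enough is left to determine $p$.

\begin{definition}
A list of pairs $(R_1,O_1),\dots,(R_k,O_k)$ is \emph{separating} if no polynomial $Q$ of degree at most $2$ satisfies $Q(R_i)=R_iO_i$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:recover}
Fix a separating list $(R_i,O_i)_{i\leq k}$. Let $\Pi$ be the orthogonal projection of $\mathbb{R}^k$ onto the orthogonal complement of $L=\mathrm{span}\{(1)_i,(R_i)_i\}$. There is a constant $\kappa>0$, depending only on the list, with the following property. Suppose that $p\in[0,1]$, $U,V\in\mathbb{R}$ and $y\in\mathbb{R}^k$ are such that every triple $(R_i,O_i,y_i)$ satisfies~\eqref{eq:probe}. Put $w_i=R_iO_i+(1-R_i)y_i$. Then, in the Euclidean norm,
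\begin{equation}\label{eq:formula}
\|\Pi w\|\geq\kappa\qquad\text{and}\qquad p=\frac{\|\Pi y\|}{\|\Pi w\|}.
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:probe} says that $y_i=U+VR_i+pw_i$. Hence $\Pi y=p\,\Pi w$, and it remains to bound $\|\Pi w\|$ from below.

Let $d$ be the distance from $g=(R_iO_i)_i$ to $L'=\mathrm{span}\{(1)_i,(R_i)_i,(R_i^2)_i\}$. Since the list is separating, $d>0$. Let $D$ be the diagonal matrix with entries $R_i-1$, so that $g=w+Dy$. Both $w-\Pi w$ and $y-\Pi y$ lie in $L$, and both $L$ and $DL$ are contained in $L'$. Therefore $g-(\Pi w+D\Pi y)\in L'$, and
\[d\leq\|\Pi w+D\Pi y\|=\|(I+pD)\Pi w\|\leq(1+\|D\|)\,\|\Pi w\|.\]
Take $\kappa=d/(1+\|D\|)$.
\end{proof}

Formula~\eqref{eq:formula} is stable. If each $y_i$ is known to within $\delta$, then both norms are known to within $\eta=O(\delta)$. Once $\eta\leq\kappa/2$, the ratio of the estimates is within $4\eta/\kappa$ of $p$. In our applications $y_i=O(n)$, so it is enough to know the constants $R_i,O_i,\Pi$ to within $\delta/n$. Thus \emph{additive schemes for $y_1,\dots,y_k$ give an additive scheme for $p$}.

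\subsection{The gadgets}

\begin{definition}
An \emph{edge gadget} is a graph $T\in\Bc_3$ with two non-adjacent terminals $\rho,\rho'$ of degree at most one, on opposite sides of a bipartition of $T$. Its \emph{effective interaction} $R_T$, \emph{offset} $A_T$ and \emph{gap} $O_T$ are
\[R_T=\frac{\mu_T(\sigma_\rho=1,\sigma_{\rho'}=1)}{\mu_T(\sigma_\rho=1,\sigma_{\rho'}=2)},\qquad
A_T=\Eb_T[m_T\mid\sigma_\rho\neq\sigma_{\rho'}],\qquad
O_T=\Eb_T[m_T\mid\sigma_\rho=\sigma_{\rho'}]-A_T.\]
\end{definition}

\begin{lemma}\label{lem:gadPotts}
There are edge gadgets $T_1,\dots,T_k$, with $k\leq4$, whose pairs $(R_{T_i},O_{T_i})$ form a separating list.
\end{lemma}

The proof is in Appendix~\ref{sec:gadgets}. The gadgets depend only on $q$ and $\beta$, so they can be built into the algorithm.

\subsection{The reduction -- proof of Lemma~\ref{lem:keyPotts}}

\begin{proof}[Proof of Lemma~\ref{lem:keyPotts}]
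Let $(H,u,v)$ be an instance of $\mathsf{Agreement}$. Let $X$ be the indicator of $\sigma_u=\sigma_v$, and let $p=\Eb_H[X]$. For an edge gadget $T$, form $H_T$ by identifying $\rho$ with $u$ and $\rho'$ with $v$. The conditions on the terminals and on $u,v$ ensure that $H_T\in\Bc_\Delta$.

Sum out the non-terminal vertices of $T$. By the symmetry of the colours, the spins on $V(H)$ have distribution $\mu_H(\sigma)R_T^{X(\sigma)}/(1-p+pR_T)$ under $\mu_{H_T}$. Given these spins, $m_T$ has expectation $A_T+O_TX$. Hence $y=\Sc(H_T)-A_T$ satisfies
\begin{equation}\label{eq:glue}
(1-p+pR_T)\,y=\Eb_H\big[R_T^X(m_H+O_TX)\big]=\Eb_H[(1-X)m_H]+R_T\,\Eb_H[Xm_H]+pR_TO_T.
\end{equation}
This is~\eqref{eq:probe}, with $U$ and $V$ independent of $T$. Estimate $\Sc(H_T)$ for the gadgets of Lemma~\ref{lem:gadPotts} and apply Lemma~\ref{lem:recover}.
\end{proof}

\section{Hardness of 2-spin observables}\label{sec:2spin}

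Fix $\Delta\geq3$, an antiferromagnetic system $(\beta,\gamma,\lambda)$, and a non-trivial observable $(a,b,c)$. The intermediate problem now concerns one vertex.

\prob{$\mathsf{Marginal}$.}
{A graph $H\in\Bc_\Delta$ and a vertex $v$ of degree at most $\Delta-1$.}
{The probability $\mu_H(\sigma_v=1)$.}

\begin{lemma}\label{lem:key2spin}
If $\Oc$ has an additive scheme on $\Bc_\Delta$, then so does $\mathsf{Marginal}$.
\end{lemma}

\subsection{The gadgets}

\begin{definition}
A \emph{field gadget} is a graph $T\in\Bc_3$ with a root $\rho$ of degree at most one. Its \emph{effective field} $R_T$, \emph{offset} $A_T$ and \emph{gap} $O_T$ are
\[R_T=\frac{\mu_T(\sigma_\rho=1)}{\lambda\,\mu_T(\sigma_\rho=0)},\qquad
A_T=\Eb_T[o_T\mid\sigma_\rho=0],\qquad
O_T=\Eb_T[o_T\mid\sigma_\rho=1]-a-A_T.\]
\end{definition}

Both spins of the root have positive probability: give all other vertices spin $0$ if $\beta>0$, and spin $1$ otherwise. So these quantities are well defined and $R_T>0$.

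\begin{lemma}\label{lem:gad2spin}
There is a field gadget with $R_T\neq1$. Moreover, there are field gadgets $T_1,\dots,T_k$, with $k\leq4$, whose pairs $(R_{T_i},O_{T_i})$ form a separating list.
\end{lemma}

The proof is in Appendix~\ref{sec:gadgets}. For the average size of an independent set, the paths with $0,1,2,3$ edges, rooted at an end, already suffice. Their points $(R,RO)$ are
\[(1,0),\qquad(\tfrac12,-\tfrac14),\qquad(\tfrac23,-\tfrac19),\qquad(\tfrac35,-\tfrac15).\]
The first three lie on the parabola $-(R-1)^2$, and the fourth does not.

\subsection{The reduction}

\begin{proof}[Proof of Lemma~\ref{lem:key2spin}]
Let $(H,v)$ be an instance of $\mathsf{Marginal}$, and put $X=\sigma_v$ and $p=\Eb_H[X]$. Identifying the root of a field gadget $T$ with $v$ gives a graph $H_T\in\Bc_\Delta$, on which $o_{H_T}=o_H+(o_T-aX)$. Under $\mu_{H_T}$, the spins on $V(H)$ have distribution
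\begin{equation}\label{eq:tilt}
\mu_H(\sigma)\,R_T^{\sigma_v}/(1-p+pR_T).
\end{equation}
Given these spins, $o_T-aX$ has expectation $A_T+O_TX$. So~\eqref{eq:glue} holds for $y=\Oc(H_T)-A_T$, with $o_H$ in place of $m_H$. Apply Lemma~\ref{lem:recover} to the gadgets of Lemma~\ref{lem:gad2spin}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reduction}(b) and~\ref{thm:2spin}]
As in Section~\ref{sec:Potts}, insert the edges of $G\in\Bc_\Delta$ one at a time, starting from the edgeless graph with partition function $(1+\lambda)^n$. It suffices to show that each ratio $Z_{H+uv}/Z_H$ has an additive scheme and is bounded below by a positive constant.

Write $p_u=\Eb_H[\sigma_u]$, $p_v=\Eb_H[\sigma_v]$ and $p_{uv}=\Eb_H[\sigma_u\sigma_v]$. The ratio is the expected weight of the new edge, that is,
\[Z_{H+uv}/Z_H=\beta+(1-\beta)(p_u+p_v)+(\beta+\gamma-2)\,p_{uv}.\]
Both $u$ and $v$ have degree at most $\Delta-1$ in $H$, so Lemma~\ref{lem:key2spin} estimates $p_u$ and $p_v$. To obtain $p_{uv}$, attach at $u$ a fixed gadget with effective field $R\neq1$. Lemma~\ref{lem:key2spin} also estimates the marginal $p_v'$ of $v$ in the resulting graph. By~\eqref{eq:tilt}, applied at $u$,
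\[\big(1+(R-1)p_u\big)\,p_v'=p_v+(R-1)\,p_{uv}.\]
Solving for $p_{uv}$ multiplies the errors by at most a constant. This gives the additive scheme.

For the lower bound, suppose that $\beta>0$, and put $s=\min\{1,\beta\}$ and $t=\max\{1,\gamma\}$. Given the spins of the other vertices, the odds of $\sigma_u=1$ against $\sigma_u=0$ are at most $\lambda(t/s)^\Delta$. When $\sigma_u=0$, the new edge has weight at least $s$. Hence the ratio is at least $s/(1+\lambda(t/s)^\Delta)$. If $\beta=0$, then $\gamma>0$ and the same argument applies with the spins exchanged. This proves Theorem~\ref{thm:reduction}(b).

Cai et al.~\cite[Theorem 2]{CAI} give an approximation-preserving reduction from $\BIS$ to the partition function on $\Bc_\Delta$ for all $\Delta\geq3$ and $(\beta,\gamma,\lambda)\in\Nc_\Delta$, except when $\beta=\gamma$ and $\lambda=1$. Non-triviality excludes that case, and Theorem~\ref{thm:2spin} follows.
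\end{proof}

\appendix

\section{Constructing separating gadgets}\label{sec:gadgets}

\subsection{A criterion for both models}

In both models, two gadgets can be joined into a third whose pair $(R,O)$ is given by
\begin{equation}\label{eq:join}
R=f(x),\qquad O=\theta(x)+\omega(x)(O_1+O_2),\qquad\text{where } x=R_1R_2\ \text{ and }\ \omega(x)=\frac{xf'(x)}{f(x)}.
\end{equation}
We need very little information about $f$ and $\theta$.

\begin{lemma}\label{lem:criterion}
Let $f$ be a non-constant M\"obius map that sends $(0,\infty)$ into itself. Let $\theta$ be a rational function that has no pole in $(0,\infty)$ and is not identically zero. Suppose that $\Pc\subseteq(0,\infty)\times\mathbb{R}$ is closed under~\eqref{eq:join}, and contains $(1,0)$ and some pair with $R\neq1$. Then $\Pc$ contains a separating list of at most four pairs.
\end{lemma}

\begin{proof}
Let $\Rc$ be the set of first coordinates in $\Pc$. Joining a pair with $(1,0)$, and with itself, shows that $f(x),f(x^2)\in\Rc$ whenever $x\in\Rc$. If $\Rc$ were finite, the injective map $f$ would permute it, so $f(x^2)\in\Rc$ would imply $x^2\in\Rc$. But a finite subset of $(0,\infty)$ that is closed under squaring contains no element other than $1$. Hence $\Rc$ is infinite.

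Suppose that $RO$ agrees with one polynomial in $R$ of degree at most $2$ throughout $\Pc$. Then $O=F(R)$ on $\Pc$ for some $F(x)=c_{-1}/x+c_0+c_1x$. The same two joins give
\[F(f(x))=\theta(x)+\omega(x)F(x),\qquad F(f(x^2))=\theta(x^2)+2\,\omega(x^2)F(x).\]
These hold for infinitely many $x$, so they are identities of rational functions. Substitute $x^2$ for $x$ in the first and compare with the second. Since $\omega\not\equiv0$, we get $F(x^2)=2F(x)$, and comparing coefficients gives $F\equiv0$. The first identity now says that $\theta\equiv0$, a contradiction.

Finally, choose at most four pairs whose vectors $(1,R,R^2,RO)\in\mathbb{R}^4$ span the vectors of all pairs in $\Pc$. A relation $RO=Q(R)$ with $\deg Q\leq2$ is linear in these vectors. If it held for the chosen pairs, it would hold throughout $\Pc$. So the chosen list is separating.
\end{proof}

To verify~\eqref{eq:join} we use the chain rule. In each model we deform the parameters with a real variable $t$ in such a way that $O_T=\partial_t\log R_T|_{t=0}$ for every gadget. If a join satisfies $R=f_t(R_1R_2)$ for all $t$, then~\eqref{eq:join} holds with $f=f_0$ and $\theta=\partial_t\log f_t|_{t=0}$.

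\subsection{Edge gadgets for the Potts model}

\begin{proof}[Proof of Lemma~\ref{lem:gadPotts}]
Replacing $\beta$ by $\beta e^t$ multiplies the weight of $\sigma$ by $e^{t\,m_T(\sigma)}$, so $O_T=\partial_t\log R_T|_{t=0}$. To join two edge gadgets, connect them in parallel and add a pendant edge at each of the two merged terminals. The result is an edge gadget whose terminals are the two new vertices.

Let $K(x)$ be the $q\times q$ matrix with $x$ on the diagonal and $1$ elsewhere. Its eigenvalues are $x+q-1$ on the all-ones vector and $x-1$ on the orthogonal complement. Their ratio
\[\tau(x)=\frac{x-1}{x+q-1}\]
maps $(0,\infty)$ bijectively onto $(-\frac1{q-1},1)$, and $\tau'>0$. The matrix of weights of the join, indexed by the terminal spins, is proportional to $K(\beta)K(R_1R_2)K(\beta)$. Hence $R=f_t(R_1R_2)$, where
\[\tau(f_t(x))=\tau(\beta e^t)^2\,\tau(x).\]
Since $0<\tau(\beta)<1$, the map $f$ is a non-constant M\"obius map of $(0,\infty)$ into itself. Differentiating at $t=0$ gives
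\[\tau'(f(x))\,f(x)\,\theta(x)=2\beta\,\tau(\beta)\,\tau'(\beta)\,\tau(x).\]
So $\theta$ is rational, has no pole in $(0,\infty)$, and is not identically zero.

Two isolated terminals give the pair $(1,0)$. The path with three edges has $\tau(R)=\tau(\beta)^3\neq0$, so $R\neq1$. Apply Lemma~\ref{lem:criterion} to the set of pairs of all edge gadgets.
\end{proof}

\subsection{Field gadgets for 2-spin systems}

\begin{proof}[Proof of Lemma~\ref{lem:gad2spin}]
Replacing $(\beta,\gamma,\lambda)$ by $(\beta e^{bt},\gamma e^{ct},\lambda e^{at})$ multiplies the weight of $\sigma$ by $e^{t\,o_T(\sigma)}$, so $O_T=\partial_t\log R_T|_{t=0}$. To join two field gadgets, merge their roots into a vertex $u$ and attach a new root to $u$ by an edge. The result is a field gadget, and summing over the spin of $u$ gives $R=f_t(R_1R_2)$, where
\[f_t(x)=\frac{1+\gamma\lambda e^{(a+c)t}x}{\beta e^{bt}+\lambda e^{at}x}.\]
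The map $f=f_0$ sends $(0,\infty)$ into itself, and it is non-constant because $\beta\gamma<1$. With $z=\lambda x$,
\[\theta(x)=\frac{(a+c)\gamma z}{1+\gamma z}-\frac{b\beta+az}{\beta+z}
=\frac{c\gamma z^2-\big(a(1-\beta\gamma)+(b-c)\beta\gamma\big)z-b\beta}{(1+\gamma z)(\beta+z)}.\]
If $\theta\equiv0$, then $c\gamma=b\beta=0$, and the coefficient of $z$ then forces $a=0$. The observable is non-trivial, so $\theta\not\equiv0$.

An isolated root gives the pair $(1,0)$. By Lemma~\ref{lem:criterion}, it remains to find a gadget with $R\neq1$. (This is the symmetry breaking of~\cite{CAI}; we include a proof, using a four-cycle as in~\cite{averages}.) A single edge has $R=f(1)$, so assume that $f(1)=1$, that is,
\[1-\beta=\lambda(1-\gamma).\]
Then $\gamma\neq1$, since otherwise $\beta\gamma=1$. Also $\lambda\neq1$, since otherwise $\beta=\gamma$ and the observable is trivial.

Attach the root by an edge to a vertex of a four-cycle. Summing out the middle vertex of a two-edge path whose ends have spins $00$, $01$ or $11$ gives, respectively,
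\[\beta^2+\lambda=N+\lambda d,\qquad\beta+\gamma\lambda=:N,\qquad1+\gamma^2\lambda=N+d,\qquad\text{where }d=\lambda(1-\gamma)^2>0.\]
The cycle consists of two such paths, so the gadget has $R=f(x)$ with
\[x=\frac{N^2+\lambda(N+d)^2}{(N+\lambda d)^2+\lambda N^2}.\]
The denominator minus the numerator equals $\lambda(\lambda-1)d^2\neq0$. Hence $x\neq1$, and $R=f(x)\neq f(1)=1$.
\end{proof}

\end{document}
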